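\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{exs}[subsection]{Examples}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sD}{\mathcal D}
\newcommand{\sI}{\mathcal I}
\newcommand{\sO}{\mathcal O}
\newcommand{\sW}{\mathcal W}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Xb}{\overline X}
\newcommand{\RG}{\mathbb R\Gamma}
\newcommand{\rigc}{_{\mathrm{rig,c}}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
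\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Witt vector cohomology in families]{Witt Vector Cohomology and
Rigid Cohomology in Singular Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berthelot, Bloch and Esnault identified the slope $<1$ part of the rigid
cohomology with compact supports of a variety over a perfect field with
its Witt vector cohomology. We extend their theorem to arbitrary
families over a noetherian $\Z_{(p)}$-algebra. Each Witt vector
cohomology group of the family is a finitely presented Cartier module,
and its fibre at any point of characteristic $p$ is, rationally, the
slope $<1$ part of the rigid cohomology of the fibre in the same degree.
No flatness is assumed. When the base lifts together with its Frobenius,
we also identify Witt vector cohomology with the slope $<1$ part of
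relative rigid cohomology. Over a smooth base, we extend the finiteness
and the description of the fibres to all slopes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p$. Given a perfect field $k$ of characteristic $p$, write
$K$ for the fraction field of $W(k)$. Suppose that $X$ is open in a
proper $k$-scheme $\Xb$, that $\sI$ is a coherent ideal with zero set
$\Xb\setminus X$, and that $W\sI$ is the sheaf of Witt vectors with
coordinates in $\sI$. The main theorem of Berthelot, Bloch and Esnault
\cite[1.1]{BBE} is an isomorphism
\begin{equation}\label{bbe}
H^i\rigc(X/K)^{<1}\iso H^i(\Xb,W\sI)_\Q .
\end{equation}

The right hand side makes sense over any ring $R$, and one may ask
whether it then governs the rigid cohomology of all the fibres at once.
There are two difficulties. Witt vectors do not commute with tensor
products. Moreover, they are built from coherent sheaves, whose
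cohomology in a given degree does not commute with base change, even for
a smooth projective family.

Both difficulties disappear up to isogeny if we regard $H^i(\Xb,W\sI)$
as a module over the Cartier ring $\E_R$, the ring of operators
$\sum V^m[a_{mj}]F^j$ with $a_{mj}\in R$. Our main result is the
following.

\begin{thm}\label{main}
Let $R$ be a noetherian $\Z_{(p)}$-algebra, $\Xb$ a proper $R$-scheme,
$\sI\subset\sO_{\Xb}$ a coherent ideal, and $X=\Xb\setminus V(\sI)$.
For each $i$, the $\E_R$-module $H^i(\Xb,W\sI)$ is finitely presented
and has the following properties.

\textup{(i)} For every homomorphism from $R$ to a perfect field $k$ of
characteristic $p$, there is a functorial isomorphism, compatible with
Frobenius,
\[
H^i\rigc(X_k/K)^{<1}\iso \E_k\otimes_{\E_R}H^i(\Xb,W\sI)_\Q .
\]

\textup{(ii)} There is an integer $\nu$ such that, for every $R$-algebra
$B$ with $pB=0$, the kernel and cokernel of
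\begin{equation}\label{bc}
\E_B\otimes_{\E_R}H^i(\Xb,W\sI)\longrightarrow
H^i(\Xb_B,W(\sI\sO_{\Xb_B}))
\end{equation}
are killed by $p^\nu$.
\end{thm}

For $R=k$, assertion (i) is \eqref{bbe}. In general, $R$ may be singular
or of mixed characteristic, and by Nagata's theorem $X$ may be any
separated $R$-scheme of finite type. If $k$ is a quotient of $R$, the
theorem says in particular that every class of slope $<1$ on the fibre
extends to a Witt vector class on the whole family.

We can also make the comparison over the whole base. Let $A$ be a
noetherian, $p$-adically complete, $p$-torsion free ring, with an
endomorphism $\sigma$ lifting the Frobenius of $R=A/pA$. Relative rigid
cohomology $\RG\rigc(X/A)$ is given by a complex of Fr\'echet
$A$-modules with a Frobenius $F$ (see \ref{global}). Its cohomology is
usually neither finitely generated nor separated, so the
Dieudonn\'e--Manin theory is not available. For a term $E$ of this
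complex and an integer $n\geq1$, we define the \emph{slope $<n$ part}
\[
E^{<n}=E[[V]]^{b}/(p^n-VF)E[[V]]^{b},
\]
where $E[[V]]^b$ is the space of power series with bounded coefficients.
For an $F$-isocrystal over $k$ with non-negative slopes, this formula
gives the usual slope $<n$ part (see \ref{Fspace}).

\begin{thm}\label{relative}
In the situation of Theorem \ref{main}, assume that $R=A/pA$ with
$(A,\sigma)$ as above.

\textup{(i)} There is a natural $\E_R$-linear isomorphism
\[
\RG\rigc(X/A)^{<1}\iso\RG(\Xb,W\sI)_\Q .
\]

\textup{(ii)} If all the $A_\Q$-modules $H^j\rigc(X/A)$ are finitely
generated, it gives isomorphisms
\[
\E_R\otimes_{A[F]}H^i\rigc(X/A)\iso H^i(\Xb,W\sI)_\Q .
\]
\end{thm}

The hypothesis of (ii) holds when $R$ is a field, perfect or not
\cite[3.9]{Be2}. It cannot be removed in general (Example
\ref{examples}(ii)). Over a perfect field we obtain a new proof of
\eqref{bbe}, which starts from the finiteness of rigid cohomology and
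uses neither simplicial resolutions nor the de Rham--Witt complex.

Theorem \ref{relative} shows what should replace Witt vector cohomology
in higher slopes. The slope $<n$ parts are modules over a ring
$\E_{A,n}$ in which $FV=VF=p^n$, and $\E_{A,1}=\E_R$. With these
objects, Theorem \ref{main}(i) extends to the whole range of slopes.

\begin{thm}\label{higher}
Assume in addition that $R=A/pA$ is smooth over a perfect field. For all
$n\geq1$ and all $i$, the module $H^i(\RG\rigc(X/A)^{<n})$ is finitely
presented over $(\E_{A,n})_\Q$. For every homomorphism from $R$ to a
perfect field $k$, with Teichm\"uller lifting $A\to W(k)$, restriction
to the fibre induces an isomorphism
\[
\E_{W(k),n}\otimes_{\E_{A,n}}H^i\big(\RG\rigc(X/A)^{<n}\big)
\iso H^i\rigc(X_k/K)^{<n}.
\]
\end{thm}

Here $X$ is still arbitrary, so a family over any affine variety is
covered by embedding the base in an affine space. For $n\geq2$ we do not
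have a description of these modules that is independent of $(A,\sigma)$,
and we do not prove an analogue of Theorem \ref{main}(ii).

\medskip
Over a perfect field, the results of \cite{BBE} have been complemented
by Nakkajima \cite{Na}, who describes all slopes by means of simplicial
resolutions, and by Berthelot \cite{Be3}, who uses the de Rham--Witt
complex of a smooth ambient scheme. Over a general base, Witt vector
cohomology appears as a Cartier module in the work of Artin and Mazur
\cite{AM} and of Chatzistamatiou \cite{Ch}. They treat flat families,
under hypotheses which produce a formal Lie group. The tensor product in
Theorem \ref{relative}(ii) is modelled on Zink's formula for the Cartier
module of a display \cite{Z2}. The slope $0$ analogue of Theorem
\ref{main} is proper base change in $p$-adic \'etale cohomology, whose
expression through Frobenius modules is found in \cite{BP} and
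\cite{BL}. The lack of finiteness properties for higher direct images of
$W\sO$ is pointed out in \cite[\S1]{Ba}.

Section \ref{S2} contains the key d\'evissage. Up to isogeny, a Cartier
module satisfying a simple finiteness condition is an iterated extension
of Cartier modules of formal Lie groups over closed subschemes of the
base. In section \ref{S3} we deduce that base change is exact up to
isogeny. Slope parts are studied in section \ref{S4}. Theorems
\ref{main} and \ref{relative} are proved in section \ref{S5}, and
Theorem \ref{higher} in section \ref{S6}.

\medskip
Two consequences are derived in section \ref{S7}. The first says that
the vanishing of a single higher direct image can be tested on fibres.

\begin{cor}\label{fibrewise}
Let $f:X\to Z$ be a proper morphism of schemes of finite type over a
perfect field of characteristic $p$, and fix $i$. Then
$(R^if_*W\sO_X)_\Q=0$ if and only if $H^i_{\mathrm{rig}}(X_z)^{<1}=0$
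for every closed point $z\in Z$. In that case $R^if_*W\sO_X$ is killed
by a power of $p$.
\end{cor}

Thus a normal variety has $W\sO$-rational singularities in the sense of
\cite{CR} if and only if the closed fibres of a quasi-resolution have no
rigid cohomology of slope $<1$ in positive degrees. Chatzistamatiou and
R\"ulling \cite{CR} proved this for an isolated singularity admitting a
resolution.

The second consequence uses the coherent cohomology of the total space
in one degree only.

\begin{cor}\label{bound}
In the situation of Theorem \ref{main}\textup{(i)}, let $h_\lambda$ be
the multiplicity of the slope $\lambda$ in $H^i\rigc(X_k/K)$. If
$k\otimes_RH^i(\Xb,\sI)=0$, then $h_\lambda=0$ for all $\lambda<1$. If
$R$ is a discrete valuation ring, then one always has
\[
\sum_{\lambda<1}(1-\lambda)h_\lambda\leq\dim_k k\otimes_RH^i(\Xb,\sI).
\]
\end{cor}

One may compare this with \cite{BER}, where the same vanishing is
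deduced from a hypothesis on the generic fibre alone, for regular
schemes over a discrete valuation ring of mixed characteristic.

\medskip
\noindent\textit{Notations and conventions:} The subscript $\Q$ stands
for $\otimes_\Z\Q$. Modules over non-commutative rings are left modules
unless otherwise stated. We write $M[u]$ for the kernel of an
endomorphism $u$ of $M$, and $M/V$ for $M/VM$. An \emph{isogeny} is a
homomorphism whose kernel and cokernel are killed by a power of $p$.

\section{Coherent Cartier modules}\label{S2}

\subsection{}\label{complete}
Let $M$ be an abelian group with an endomorphism $V$. We call it
\emph{$V$-reduced} if $V$ is injective and $M=\varprojlim M/V^mM$.
Successive approximation gives the following facts.

(R1) If $C$ is a complex of $V$-reduced groups and $H^i(C/V)=0$, then
$H^i(C)=0$. Hence a morphism of such complexes is a quasi-isomorphism if
and only if it is one modulo $V$.

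(R2) A morphism of $V$-reduced groups which is injective modulo $V$ is
injective, and its cokernel is $V$-reduced.

We call $M$ \emph{derived complete} if, for each sequence $(a_m)$ in
$M$, the system $x_m=a_m+Vx_{m+1}$, $m\geq0$, has exactly one solution.
This property is stable under kernels, images, cokernels and extensions
\cite[Tag 091U]{St}. A derived complete group has no subgroup $M'\neq0$
with $VM'=M'$. When $V$ is injective, $M$ is derived complete if and
only if it is $V$-reduced.

\subsection{}\label{cartier}
For a $\Z_{(p)}$-algebra $R$, the local Cartier ring $\E_R$ is
functorial in $R$ and has the following description \cite[Ch.~IV]{Z1}.
Its elements are uniquely written as $\sum_{m,j\geq0}V^m[a_{mj}]F^j$,
where $a_{mj}\in R$ and, for each $m$, almost all $a_{mj}$ vanish. One
has $[0]=0$, $[1]=1$ and
\begin{gather*}
FV=p,\qquad F[a]=[a^p]F,\qquad [a]V=V[a^p],\\
[ab]=[a][b],\qquad [a+b]-[a]-[b]\in V\E_R .
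\end{gather*}
This ring acts on $W(B)$ for every $R$-algebra $B$. It contains $W(R)$
as the subring of sums $\sum V^m[a_m]F^m$, and $VF=p$ if $pR=0$.

A variant will be needed for higher slopes, so we isolate the properties
used at first. A \emph{Cartier ring over $R$} is a ring $\E$ with
elements $F$, $V$ and a map $[\ ]:R\to\E$ such that:
\begin{itemize}
\item[a)] $FV$ is a power of $p$, and $\E$ is $V$-reduced for left
multiplication;
\item[b)] left multiplication by the $[a]$ preserves $V\E$ and makes
$\E/V\E$ a free $R$-module with basis $1,F,F^2,\dots$;
\item[c)] the class of $F^j[a]$ in $\E/V\E$ lies in $RF^j$.
\end{itemize}
A morphism $\E\to\E'$ over $R\to R'$ is a ring homomorphism which
preserves $F$ and $V$ and is $R$-linear modulo $V$. Then
$\E'/V\E'=R'\otimes_R\E/V\E$.

For an $\E$-module $M$, the groups $\Tor^\E_j(\E/V\E,M)$ are
$R$-modules. They are $M/V$ for $j=0$, $M[V]$ for $j=1$, and zero for
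$j\geq2$.

\begin{defn}\label{defcoh}
Let $\E$ be a Cartier ring over $R$. A \emph{standard module} of
dimension $d$ is an $\E$-module $S$ given by generators $e_1,\dots,e_d$
and relations
\begin{equation}\label{struct}
Fe_i=\sum_{m\geq0}\sum_{l=1}^dV^m[c_{iml}]e_l,\qquad c_{iml}\in R.
\end{equation}
If $R$ is noetherian, an $\E$-module $M$ is \emph{coherent} if it is
derived complete and $M/V$, $M[V]$ are finite $R$-modules.
\end{defn}

For $\E=\E_R$, the relations \eqref{struct} are Cartier's structure
equations for a formal group law. In general, the map $\E^d\to\E^d$
presenting $S$ sends $F^je_i$, modulo $V$, to $F^{j+1}e_i$ plus terms of
lower degree in $F$. So modulo $V$ it is injective with cokernel $R^d$.
By (R2), $S$ has a free resolution $0\to\E^d\to\E^d\to S\to0$, it is
$V$-reduced, and $S/V=R^d$. In particular, each element of $S$ is
uniquely a sum $\sum V^m[x_{ml}]e_l$, and $S$ is coherent if $R$ is
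noetherian.

\begin{prop}\label{coh}
Let $\E$ be a Cartier ring over a noetherian ring $R$.

\textup{(i)} Coherent modules are stable under kernels, images,
cokernels and extensions.

\textup{(ii)} If $C$ is a complex of $V$-reduced $\E$-modules and all
$H^i(C/V)$ are finite over $R$, then all $H^i(C)$ are coherent.

\textup{(iii)} A coherent module has a resolution by finite free
$\E$-modules. Hence a bounded complex with coherent cohomology is
resolved by a bounded above complex of finite free modules.

\textup{(iv)} If $M$ is coherent, its $p$-power torsion submodule
$M_{\mathrm{tor}}$ is killed by a power of $p$, and
$M/M_{\mathrm{tor}}$ is coherent and $V$-reduced.

\textup{(v)} Let $\E\to\E'$ be a morphism over $R\to R'$, with $R'$
noetherian, and let $M$ be coherent. Then $\E'\otimes_\E M$ is coherent.
If $R'$ is flat over $R$, then $\Tor_j^\E(\E',M)_\Q=0$ for $j\geq1$.
\end{prop}

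\begin{proof}
(i) Let $M''$ be the image of a morphism $M\to M'$ of coherent modules.
Then $M''/V$ is a quotient of $M/V$, and $M''[V]$ is a submodule of
$M'[V]$. So $M''$ is coherent. The other cases follow from the long
exact sequence of $\Tor$.

(ii) The $H^i(C)$ are derived complete, and there are exact sequences of
$R$-modules
\begin{equation}\label{uc}
0\to H^i(C)/V\to H^i(C/V)\to H^{i+1}(C)[V]\to0 .
\end{equation}

(iii) Let $e_1,\dots,e_d\in M$ generate $M/V$. Given $x_0\in M$, write
successively $x_m=\sum_l[c_{ml}]e_l+Vx_{m+1}$. The elements
$\sum_l(\sum_{s\geq m}V^{s-m}[c_{sl}])e_l$ solve the same system, so
$x_0=\sum V^m[c_{ml}]e_l$. Thus the $e_l$ generate $M$ and satisfy
relations \eqref{struct}. We get an exact sequence
$0\to M'\to S\to M\to0$ with $S$ standard and $M'$ coherent. If $M'$ has
a finite free resolution up to step $r$, then $M$ has one up to step
$r+1$. We conclude by induction on $r$, for all coherent modules at
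once.

(iv) The images of the $M[p^r]$ in $M/V$ form an increasing chain of
$R$-submodules. Choose $r$ where it becomes stationary. Any
$x\in M_{\mathrm{tor}}$ is then $y+Vz$ with $y\in M[p^r]$. As $FV$ is a
power of $p$, we have $z\in M_{\mathrm{tor}}$. So $V$ is surjective on
the subgroup $M_{\mathrm{tor}}/M[p^r]$ of the derived complete group
$M/M[p^r]$, and this subgroup is zero. Finally $V$ is injective on
$M/M_{\mathrm{tor}}$ because $FV$ is.

(v) Let $L\to M$ be a resolution as in (iii). Then $L/V$ is a bounded
above complex of free $R$-modules with finite cohomology, and
$(\E'\otimes L)/V=R'\otimes_RL/V$. The first assertion follows from
(ii). For the second, we may assume by (iv) that $M$ is $V$-reduced.
Then $L/V$ resolves $M/V$, and (R1) applies.
\end{proof}

The next result is special to $\E_R$. Its proof rescales generators in
the manner of a N\'eron blow-up (compare \cite{WW}).

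\begin{thm}\label{devissage}
Let $R$ be a noetherian $\Z_{(p)}$-algebra. Every coherent $\E_R$-module
$M$ has a finite filtration by coherent submodules in which each graded
piece is either killed by a power of $p$, or is a standard
$\E_{R/\mathfrak p}$-module for some prime ideal $\mathfrak p$.
\end{thm}

\begin{proof}
For an ideal $I$, let $\E(I)=\Ker(\E_R\to\E_{R/I})$. It consists of the
series with all $a_{mj}\in I$. An $\E_{R/I}$-module is coherent over
$R/I$ if and only if it is coherent over $R$, since in both cases $a$
acts through $[a]$ on the cokernel of $V$ and through $[a^p]$ on its
kernel. By noetherian induction, we may assume that $R\neq0$ and that
the theorem holds over $R/I$ for all $I\neq0$.

Suppose first that $R$ is not a domain, and choose nonzero ideals $I$,
$J$ with $IJ=0$. The relations in \ref{cartier} give $\E(J)\E(I)=0$. The
module $M/\E(I)M=\E_{R/I}\otimes M$ is coherent by \ref{coh}(v). Hence
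$\E(I)M$ is coherent, and it is an $\E_{R/J}$-module. The induction
hypothesis applies to both.

Suppose now that $R$ is a domain. By \ref{coh}(iv), we may assume that
$M$ is $V$-reduced. Choose $e_1,\dots,e_d\in M$ with linearly
independent images in $M/V$, and $g\in R\setminus\{0\}$, such that these
images span a submodule containing $g(M/V)$. Put $e'_l=[g]e_l$. For
$x\in M$, we can write $[g]x=\sum[c_l]e_l+Vy$. Therefore
\[
[g^2]x=\sum_l[c_l]e'_l+V[g^2]x_1,\qquad x_1=[g^{p-2}]y .
\]
Repeating this with $x_1$, and so on, we see that every element of
$[g^2]M$ has the form $\sum V^m[c_{ml}]e'_l$. This applies to
$Fe'_i=[g^p]Fe_i$. So the $e'_l$ satisfy relations \eqref{struct}, and
they define a morphism $S\to M$ from a standard module. It is injective
by (R2), and its image contains $[g^2]M$.

An element $\xi\in\E(g^2R)$ can be written $\sum V^m[g^2]\xi_m$ with
$\xi_m\in\E_R$. For $x\in M$, the series $\sum V^m([g^2]\xi_mx)$
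converges in $S$. Its sum is $\xi x$, because $M$ is separated. Thus
$M/S$ is a coherent $\E_{R/g^2R}$-module, and the induction hypothesis
applies to it.
\end{proof}

\section{A base change theorem}\label{S3}

In this section $R$ is a noetherian $\Z_{(p)}$-algebra.

\subsection{}\label{wittfunctor}
A \emph{Witt functor} $\Phi$ attaches functorially to each $R$-algebra
$B$ a $V$-reduced $\E_B$-module $\Phi(B)$, subject to two conditions on
$N=\Phi(R)/V$:
\begin{itemize}
\item[a)] the map $B\otimes_RN\to\Phi(B)/V$ is bijective;
\item[b)] there is a functorial bijection of pointed sets
$\Phi(B)\cong(B\otimes_RN)^\N$.
\end{itemize}
One example is $B\mapsto W(B\otimes_RD)$, for an $R$-algebra $D$.
Another is $B\mapsto\E_{B/IB}\otimes_{\E_{R/I}}S$, for a standard
$\E_{R/I}$-module $S$.

The following lemma replaces flatness. It is in the spirit of the
vanishing of Frobenius on the higher homotopy of a simplicial ring
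\cite[\S11]{BS}.

\begin{lem}\label{derived}
Let $\Phi^\bullet$ be a complex of Witt functors with at most $\ell$
nonzero terms, and let $L\to\Phi^\bullet(R)$ be a resolution by a
bounded above complex of finite free $\E_R$-modules. If $pB=0$, the
cohomology of the cone of $\E_B\otimes_{\E_R}L\to\Phi^\bullet(B)$ is
killed by $p^\ell$.
\end{lem}

\begin{proof}
For a flat $R$-algebra $B'$, the map $\E_{B'}\otimes L\to
\Phi^\bullet(B')$ is a quasi-isomorphism, by a) and (R1). Choose a
simplicial resolution $B_\bullet\to B$ by polynomial $R$-algebras. Then
$\E_{B_\bullet}\otimes L\to\Phi^\bullet(B_\bullet)$ induces a
quasi-isomorphism of total complexes, each diagonal being finite.

For a simplicial abelian group, the set $\pi_0$ and the groups $\pi_j$,
$j\geq1$, depend only on the underlying pointed simplicial set, and they
commute with products. As a pointed simplicial set, $\E_{B_\bullet}$ is
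$\prod_m\bigoplus_jB_\bullet$. So it is a resolution of $\E_B$, and
$\E_{B_\bullet}\otimes L\to\E_B\otimes L$ is a quasi-isomorphism. In the
same way, b) gives $\pi_0\Phi^q(B_\bullet)=\Phi^q(B)$ and isomorphisms
of groups
\[
\pi_j\Phi^q(B_\bullet)\cong\Tor_j^R(B,\Phi^q(R)/V)^\N\qquad(j\geq1).
\]
These groups are killed by $p$. Filtering by $q$, we conclude that the
cohomology of the cone of $\Phi^\bullet(B_\bullet)\to\Phi^\bullet(B)$ is
killed by $p^\ell$.
\end{proof}

\begin{prop}\label{tor}
For a coherent $\E_R$-module $M$, there is a power of $p$ which kills
$\Tor_j^{\E_R}(\E_B,M)$ for all $j\geq1$ and all $R$-algebras $B$ with
$pB=0$.
\end{prop}

\begin{proof}
The property is stable under extensions, and it is clear if $M$ is
killed by a power of $p$. For a standard $\E_{R/\mathfrak p}$-module it
follows from Lemma \ref{derived} with $\ell=1$. We conclude by Theorem
\ref{devissage}.
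\end{proof}

\begin{thm}\label{basechange}
In the situation of Theorem \ref{main}, the modules $H^i(\Xb,W\sI)$ are
coherent, and assertion \textup{(ii)} holds.
\end{thm}

\begin{proof}
Let $Y=V(\sI)$, and fix a finite affine covering of $\Xb$. Let
$\Phi^\bullet(B)$ be the total complex of the restriction map between
the ordered \v Cech complexes of $W\sO_{\Xb_B}$ and $W\sO_{Y_B}$. This
is a bounded complex of Witt functors. It computes
$\RG(\Xb_B,W(\sI\sO_{\Xb_B}))$, since $W\sO$ has no higher cohomology on
an affine scheme. The complex $\Phi^\bullet(R)/V$ computes
$\RG(\Xb,\sI)$. By properness and \ref{coh}(ii), the modules
$H^q=H^q(\Xb,W\sI)$ are coherent.

Choose $L\to\Phi^\bullet(R)$ as in \ref{coh}(iii). The map \eqref{bc}
factors as
\[
\E_B\otimes H^i\longrightarrow H^i(\E_B\otimes L)\longrightarrow
H^i(\Phi^\bullet(B)).
\]
The first arrow is an edge map of the spectral sequence
\[
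E_2^{-j,q}=\Tor_j^{\E_R}(\E_B,H^q)\Longrightarrow
H^{q-j}(\E_B\otimes L),
\]
in which only finitely many values of $q$ occur. By Proposition
\ref{tor}, it is an isogeny with a bound independent of $B$. The same is
true of the second arrow by Lemma \ref{derived}.
\end{proof}

\section{Slopes in relative rigid cohomology}\label{S4}

We fix an integer $n\geq1$.

\subsection{}\label{Tn}
In this paragraph, $A$ is any $p$-torsion free $\Z_{(p)}$-algebra with
an endomorphism $\sigma$. Let $A[F]$ be the twisted polynomial ring with
$Fa=\sigma(a)F$. Let $\Lambda_A$ be the ring of series $\sum V^mx_m$,
$x_m\in A[F]$, with $aV=V\sigma(a)$ and $FV=VF$. The element
\[
\theta=p^n-VF
\]
is central in $\Lambda_A$. For an $A[F]$-module $E$, the group $E[[V]]$
of series $\sum V^me_m$ is a $\Lambda_A$-module. We put
\[
T_n(E)=E[[V]]/\theta E[[V]],\qquad
\E_{A,n}=\Lambda_A/\theta\Lambda_A=T_n(A[F]).
\]
We only apply $T_n$ to $p$-torsion free modules. By (R2), $T_n(E)$ is
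then $V$-reduced, with $T_n(E)/V=E/p^nE$. Consequently $T_n(E)$ is
unchanged if $E$ is replaced by its $p$-adic completion. It also follows
that $\E_{A,n}$ is a Cartier ring over $A/p^nA$, where $[a]$ is any
lifting of $a$ to $A$.

We will often use the following remark:
\begin{equation}\label{isog}
F^cE'\subset E\subset E'\quad\Longrightarrow\quad
T_n(E)\to T_n(E')\text{ is an isogeny.}
\end{equation}
Indeed, $V^cF^c$ defines a map in the other direction, and both
composites are $p^{nc}$.

\subsection{}\label{Fspace}
From now on, $A$ is also noetherian and $p$-adically complete, and
$\sigma$ lifts the Frobenius of $R=A/pA$. The lifting $\sigma$ defines a
homomorphism $A\to W(A)\to W(R)$ commuting with Frobenius
\cite[0, 1.3]{Il}. It extends to a homomorphism $\E_{A,1}\to\E_R$, which
is bijective modulo $V$. Hence $\E_{A,1}=\E_R$.

An \emph{$F$-space} is a Fr\'echet $\Q_p$-space $E$ with an
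$A[F]$-module structure such that $0$ has a basis of neighbourhoods
consisting of $A[F]$-submodules. The series whose coefficients form a
bounded set make up a $\Lambda_A$-submodule $E[[V]]^b$ of $E[[V]]$, on
which $\theta$ is injective. Its cokernel is the $\E_{A,n}$-module
$E^{<n}$. For a complex of $F$-spaces, we apply this definition
termwise.

Suppose that $A=W(k)$, that $E$ is finite dimensional over $K$, and that
$F$ is bijective. Write $E=E'\oplus E''$, with slopes $<n$ on $E'$ and
$\geq n$ on $E''$. The operator $p^{-n}F$ preserves a lattice in $E''$,
so $\theta$ is bijective on $E''[[V]]^b$. On $E'$, the operator
$v=p^nF^{-1}$ is topologically nilpotent, and $\theta=(v-V)F$. Division
by $V-v$ shows that $\sum V^me_m\mapsto\sum v^me_m$ identifies the
cokernel of $\theta$ with $E'$. Thus $E'\iso E^{<n}$, and our notation
agrees with the usual one.

A Fr\'echet space is \emph{quasi-normable} if, for each neighbourhood
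$U$ of $0$, there is a neighbourhood $U'$ with the following property:
for every $c$, there is a bounded set $\sB$ with
$U'\subset\sB+p^cU$. This property passes to finite products and to
quotients.

\begin{prop}\label{finite}
Let $C$ be a bounded complex of quasi-normable $F$-spaces with
continuous $A[F]$-linear differentials. If all $H^j(C)$ are finite over
$A_\Q$, then they are Banach $F$-spaces, and
\[
H^i(C^{<n})=H^i(C)^{<n}=\E_{A,n}\otimes_{A[F]}H^i(C).
\]
\end{prop}

\begin{proof}
We first recall a classical fact (compare \cite{Pa}). If
$0\to E'\to E\to E''\to0$ is an exact sequence of Fr\'echet spaces and
$E'$ is quasi-normable, then every bounded set $\sB''\subset E''$ lifts
to a bounded subset of $E$.

To see this, take a decreasing basis $(U_m)_{m\geq0}$ of open
$\Z_p$-submodules of $E$, and put $U'_m=U_m\cap E'$. After passing to a
subsequence, each $p^{-c}U'_{m+1}$ is contained in the sum of $U'_m$ and
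a bounded subset of $E'$. By the open mapping theorem, there is an
increasing sequence $(b_m)$ such that each $y\in\sB''$ has liftings
$x_m\in p^{-b_m}U_m$. We can write $x_{m+2}-x_{m+1}=z_m+e_m$, where
$e_m\in U'_m$ and $z_m$ lies in a bounded set independent of $y$. Then
$x=x_1+\sum_{m\geq0}e_m$ lifts $y$, and for every $l$
\[
x=x_{l+1}-\sum_{m<l}z_m+\sum_{m\geq l}e_m .
\]
So $x$ lies in a multiple of $U_l$ which is independent of $y$, as
required.

Now let $Z^i\subset C^i$ be the closed subspace of cycles. By hypothesis
there is a continuous surjection $C^{i-1}\oplus A_\Q^r\to Z^i$, given by
$d$ on the first factor and $A$-linear on the second. It is open, so
$Z^i$ is quasi-normable. The inverse image of $dC^{i-1}$ is the sum of
$C^{i-1}$ and a submodule of $A_\Q^r$, and such a submodule is closed
since $A$ is noetherian. Hence $dC^{i-1}$ is closed, it is
quasi-normable as a quotient of $C^{i-1}$, and $H=H^i(C)$ has its
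natural Banach topology. The fact above now gives
$H^i(C[[V]]^b)=H[[V]]^b$. As $\theta$ is injective on these groups, we
get $H^i(C^{<n})=H^{<n}$.

Being a Banach $F$-space, $H$ has a bounded open $A[F]$-submodule $H_0$,
and $H^{<n}=T_n(H_0)_\Q$. The module $H_0$ is finite over $A$, hence
finitely presented over $A[F]$. Therefore
$\Lambda_A\otimes_{A[F]}H_0=H_0[[V]]$, which gives the second equality.
\end{proof}

\subsection{}\label{tube}
Let $P$ be a polynomial ring over $A$ in finitely many variables $x_l$,
some of which may be inverted. Extend $\sigma$ to the endomorphism
$\varphi$ of $P$ with $\varphi(x_l)=x_l^p$, and write
$\Omega^j=\Omega^j_{P/A}$. Let $J\subset P$ be a radical ideal
containing $p$. For $m\geq1$ put
\[
Q_m=P[f^{p^m}/p:f\in J]=P[\varphi^m(J)/p]\subset P[1/p].
\]
It suffices to let $f$ run through generators of $J$, so $Q_m$ is a
finitely generated $P$-algebra. We have
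$\varphi(Q_m)\subset Q_{m+1}\subset Q_m$ and
$dQ_m\subset Q_m\otimes\Omega^1$. The ring of analytic functions on the
tube of $V(J)$ is
\[
\sA=\varprojlim_m(\widehat Q_m)_\Q,
\]
where the hat denotes $p$-adic completion. We let $F$ act on functions
and forms through $\varphi$.

The generators $f^{p^{m+1}}/p$ of $Q_{m+1}$ lie in $p^{-1}P\cap pQ_m$.
Separating the monomials of degree $\leq c$ in these generators from the
others, we obtain for every $c$
\begin{equation}\label{qn}
\operatorname{Im}(\widehat Q_{m+1}\to\widehat Q_m)\subset
p^{-c}P+p^c\widehat Q_m .
\end{equation}
Hence the $\sA\otimes\Omega^j$ are quasi-normable $F$-spaces.

\begin{lem}\label{model}
The map $(\sA\otimes\Omega^j)^{<n}\to T_n(Q_1\otimes\Omega^j)_\Q$ is
bijective.
\end{lem}

\begin{proof}
Put $E_m^0=(\widehat Q_m\otimes\Omega^j)[[V]]$ and $E_m=(E_m^0)_\Q$.
Then $(\sA\otimes\Omega^j)[[V]]^b=\varprojlim E_m$. The operator
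$\theta$ is injective on each $E_m$, and by \eqref{isog} the transition
maps identify all its cokernels with $T_n(Q_1\otimes\Omega^j)_\Q$.
Injectivity follows from the left exactness of $\varprojlim$.

For surjectivity, choose successively representatives $x_m\in E_m$ of a
given class. In $E_m$ we have $x_{m+1}-x_m=\theta y_m$. By \eqref{qn},
for $m\geq2$ we can modify $x_{m+1}$ by an element of
$\theta\big((P\otimes\Omega^j)[[V]]_\Q\big)$ so that $y_m$ maps into
$p^mE^0_{m-1}$. Then $(x_m)$ converges in every $E_l$. Its limit differs
from $x_1$ by $\theta(\sum y_m)$ in $E_1$, so it lifts the given class.
\end{proof}

\subsection{}\label{global}
Let $X\subset\Xb$ be as in Theorem \ref{relative}, and let
$Y=\Xb\setminus X$. Choose a finite affine covering $(\Xb_\alpha)$ of
$\Xb$, and a closed immersion of each $\Xb_\alpha$ in an affine space
over $A$. Embed each intersection
$\Xb_{\alpha_0}\cap\dots\cap\Xb_{\alpha_q}$, $\alpha_0<\dots<\alpha_q$,
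diagonally in the product of the corresponding spaces. The projections
commute with $\varphi$.

For a closed subset $Z\subset\Xb$, its traces on these intersections
define radical ideals $J$, hence complexes $\sA\otimes\Omega^\bullet$
and a \v Cech--de Rham complex $C(Z)$. We put
\[
\RG\rigc(X/A)=\big(C(\Xb)\to C(Y)\big)_{\mathrm t},
\]
the subscript denoting the total complex. When $A$ is topologically of
finite type over a complete discrete valuation ring, this complex
computes Berthelot's relative rigid cohomology with compact supports
(\cite{Be1}, \cite{LS}; see \cite[4.2, 4.3]{BBE} for this form of the
definition). For other $A$ we take it as the definition. Our results
hold for any choice of covering and embeddings.

Replacing each $\sA$ by the corresponding $Q_1$, we get a bounded
complex $G$ of $p$-torsion free $A[F]$-modules. By Lemma \ref{model},
\begin{equation}\label{TG}
\RG\rigc(X/A)^{<n}=T_n(G)_\Q .
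\end{equation}

\section{Proof of the comparison theorems}\label{S5}

For $n=1$, the comparison with Witt vectors already holds locally, and
it is integral up to one factor $p$.

\begin{prop}\label{local}
In the situation of \ref{tube}, put $Q=Q_1$ and $D=P/J$. Let
$\fn\subset Q$ be the ideal generated by the elements $f$ and $f^p/p$,
for $f\in J$.

\textup{(i)} One has $Q/\fn=D$ and $\varphi(\fn)\subset pQ$.

\textup{(ii)} There is a surjective morphism of complexes of
$\E_R$-modules $T_1(Q\otimes\Omega^\bullet)\to W(D)$, functorial in
$(P,\varphi,J)$, whose kernel is killed by $p$.
\end{prop}

\begin{proof}
As in \cite[4.4]{BBE}, the lifting $\varphi$ defines a homomorphism
$\varepsilon:P\to W(P)\to W(D)$. It lifts $P\to D$ and satisfies
$\varepsilon\varphi=F\varepsilon$. For $f\in J$, we have
$\varepsilon(f)=Vy$ for some $y$, so
$\varepsilon(f^p)=p^{p-1}V(y^p)$. As $D$ is reduced, $W(D)$ has no
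$p$-torsion. Thus $\varepsilon$ extends to $Q$, and it maps $\fn$ into
$VW(D)$. The surjection $D\to Q/\fn$ therefore has a left inverse, and
$Q/\fn=D$. Moreover $\varphi(f)\in f^p+pP\subset pQ$, whence
$\varphi(f^p/p)\in p^{p-1}Q$. This proves (i).

Consider the sequence
\begin{equation}\label{res}
0\to\fn[[V]]\xrightarrow{\ 1-V\varphi/p\ }Q[[V]]\longrightarrow W(D)\to0,
\end{equation}
where the last map sends $\sum V^mx_m$ to $\sum V^m\varepsilon(x_m)$.
If $x\in\fn$ and $\varepsilon(x)=Vy$, then $\varepsilon(\varphi x)=py$,
so $\varepsilon(x)=V\varepsilon(\varphi x/p)$. Hence \eqref{res} is a
complex. Modulo $V$ it becomes $0\to\fn\to Q\to D\to0$, so it is exact
by (R1). Its first map is $\theta/p$. It follows that $T_1(Q)\to W(D)$
is surjective, with kernel isomorphic to $(\fn/pQ)[[V]]$.

For $j\geq1$, the operator $F$ is divisible by $p$ on
$Q\otimes\Omega^j$. So $\theta$ is $p$ times an automorphism of
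$(Q\otimes\Omega^j)[[V]]$, and $T_1(Q\otimes\Omega^j)$ is killed by $p$.
\end{proof}

\subsection{}\textit{Proof of Theorem \ref{relative}.}
By Proposition \ref{local}, $T_1(G)$ maps by a termwise isogeny to the
total complex formed from the \v Cech complexes of
$W\sO_{\Xb_{\mathrm{red}}}$ and $W\sO_{Y_{\mathrm{red}}}$. For a
noetherian ring $D$ of characteristic $p$, the map
$W(D)\to W(D_{\mathrm{red}})$ is an isogeny, because $F$ is nilpotent on
its kernel and $p=VF$. So $T_1(G)_\Q$ computes $\RG(\Xb,W\sI)_\Q$, and
(i) follows from \eqref{TG}. Assertion (ii) then follows from
Proposition \ref{finite}. \qed

\subsection{}\textit{Proof of Theorem \ref{main}.}
Finite presentation and assertion (ii) follow from Theorem
\ref{basechange} and \ref{coh}(iii). The spaces $H^j\rigc(X_k/K)$ are
finite dimensional \cite[3.9]{Be2}, and Frobenius is bijective on them
\cite[2.1]{ELS}. By Proposition \ref{finite} and \ref{Fspace},
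\begin{equation}\label{field}
H^i\big(\RG\rigc(X_k/W(k))^{<n}\big)=H^i\rigc(X_k/K)^{<n}
\end{equation}
for all $n$, with the usual meaning on the right. Theorem
\ref{relative}(i) over $W(k)$ therefore gives the isomorphism
\eqref{bbe} for $X_k$. It is induced by $\varepsilon$, so it is the
functorial map of \cite[4.5]{BBE}. Composing it with the rational
inverse of \eqref{bc} for $B=k$ proves (i). \qed

\section{Higher slopes}\label{S6}

In this section, $R=A/pA$ is smooth over a perfect field $k_0$. We fix
$n$, and we write $T$ and $\E(A)$ for $T_n$ and $\E_{A,n}$. The
d\'evissage of section \ref{S2} is no longer available. Instead, we show
that base change to a small disc around a point is exact, and that the
family becomes constant on that disc.

\begin{lem}\label{fin}
There is a bounded above complex $L$ of finite free $\E(A)$-modules,
with bounded and coherent cohomology, and a morphism $L\to T(G)$ which
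becomes a quasi-isomorphism after tensoring with $\Q$.
\end{lem}

\begin{proof}
For $L$ of this kind and a bounded complex $C$, we have
$\Hom(L,C)_\Q=\Hom(L_\Q,C_\Q)$ in the derived categories. So, by
\ref{coh}(i) and (iii), the complexes isomorphic to some $L_\Q$ form a
triangulated subcategory $\sD$, and it suffices to prove that
$T(G)_\Q\in\sD$.

\emph{Step 1.} We first treat the analogous complex $G$ obtained when
$\Xb$ is closed in $\PP^r_R$ and the rings $P$ are those of the standard
open subsets of $\PP^r_A$ and their intersections. Let $G'\subset G$ be
the subcomplex with terms $\fn^{n-j}\otimes\Omega^j$, where $\fn^a=Q$
for $a\leq0$. We have $p^nG\subset G'$, and $FG'\subset p^nG$ by
\ref{local}(i). Put
\[
\sW=\Coker\big(p^{-n}\theta:G'[[V]]\to G[[V]]\big).
\]
The surjection $T(G)\to\sW$ has kernel killed by $p^n$. By (R2), the
terms of $\sW$ are $V$-reduced, and $\sW/V=G/G'$. The $Q/\fn^a$ are
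finite $P$-modules, and their formation commutes with localization. So
they define coherent sheaves on $\PP^r_A$, and $G/G'$ has finite
cohomology over $A$. By \ref{coh}(ii), $\sW$ has coherent cohomology.

\emph{Step 2.} Let $X$ be affine and $\Xb$ arbitrary. By Chow's lemma in
the form \cite[5.7.14]{RG}, there are a closed subscheme
$\Xb{}'\subset\PP^r_R$ and a morphism $h:\Xb{}'\to\Xb$ which is an
isomorphism over $X$. Cover $\Xb{}'$ both by the $h^{-1}(\Xb_\alpha)$
and by the standard open sets. Form the double \v Cech complex, using
the products of the two ambient spaces. The projections map the complex
of \ref{global} for $\Xb$, and the complex for
$\Xb{}'\subset\PP^r_R$, to this one. These maps are continuous and
commute with $F$. They are quasi-isomorphisms, because rigid cohomology
with compact supports is independent of the compactification and of the
embeddings (\cite{Be1}, \cite[\S6.5]{LS}). By Proposition \ref{finite}
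applied to their cones, they remain quasi-isomorphisms on slope $<n$
parts. By \eqref{TG} and Step 1, $T(G)_\Q\in\sD$.

\emph{Step 3.} In general, if $X$ is nonempty, choose a nonempty affine
open subset $U\subset X$ and put $Y_1=\Xb\setminus U$. The complexes
attached to the pairs $(\Xb,Y_1)$, $(\Xb,Y)$ and $(Y_1,Y)$ form an exact
triangle. We conclude by Step 2 and noetherian induction on $\Xb$.
\end{proof}

By a \emph{$\sigma$-ring} we mean a noetherian $p$-torsion free
$\Z_{(p)}$-algebra with an endomorphism $\sigma$. It need not be
complete, and $\sigma$ need not lift Frobenius. For a morphism of
$\sigma$-rings $A\to A'$, let $G_{A'}$ be the quotient of
$A'\otimes_AG$ by its $p$-power torsion.

\begin{lem}\label{dbc}
The natural map
$\E(A')\otimes^{\mathbb L}_{\E(A)}T(G)_\Q\to T(G_{A'})_\Q$ is a
quasi-isomorphism.
\end{lem}

\begin{proof}
Call a module \emph{topologically free} if it is $T(\Pi)$ with $\Pi$
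free over $A[F]$. A morphism from $T(\Pi)$ to a $V$-reduced
$\E(A)$-module is determined by its values on a basis of $\Pi$, and
these values are arbitrary. Hence $T(\Pi)\mapsto T(A'\otimes_A\Pi)$ is
an additive functor on topologically free modules. On finite free
modules it is $\E(A')\otimes-$.

Let $\Pi\to G$ be a resolution by a bounded above complex of free
$A[F]$-modules. By (R1), $T(\Pi)\to T(G)$ is a quasi-isomorphism. So the
map of Lemma \ref{fin} lifts, up to homotopy, to $L\to T(\Pi)$. Let
$\Gamma$ be its cone. It has finitely many nonzero cohomology groups.
They are $p$-power torsion, and they are derived $p$-complete because
the terms of $\Gamma$ are. A derived $p$-complete group which is
$p$-power torsion has bounded exponent \cite{Bh}, so some $p^c$ kills
them all.

Suppose that an endomorphism $u$ of $\Gamma$ vanishes in degrees $>j$.
Then $u^j$ takes values in cycles. As $\Gamma^j$ is topologically free,
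$p^cu^j=dh$ for some $h:\Gamma^j\to\Gamma^{j-1}$, and $p^cu-dh-hd$
vanishes in degrees $\geq j$. The factor $p^c$ is not needed if
$H^j(\Gamma)=0$. By descending induction, a power of $p$ is homotopic to
zero on $\Gamma$. This is preserved by the functor above. Therefore
$\E(A')\otimes L\to T(A'\otimes\Pi)$ is rationally a quasi-isomorphism.

Each algebra $Q$ occurring in $G$ is of finite type over $A$, and
$Q[1/p]=P[1/p]$ is flat over $A$. So the $\Tor_j^A(A',Q)$, $j\geq1$, and
the $p$-power torsion of $A'\otimes Q$ are finite $A'\otimes Q$-modules
which vanish after inverting $p$. It follows that each cohomology group
of the cone $\Delta$ of $A'\otimes\Pi\to G_{A'}$ is killed by a power of
$p$. The same is then true of $\Delta[[V]]$, and of $T(\Delta)$. Thus
$T(A'\otimes\Pi)\to T(G_{A'})$ is rationally a quasi-isomorphism too.
\end{proof}

Call a morphism of $\sigma$-rings $A'\to A''$ \emph{exact} if
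\[
\Tor_j^{\E(A')}(\E(A''),M)_\Q=0
\]
for all $j\geq1$ and all coherent $M$. By \ref{coh}(v), a morphism which
is flat modulo $p^n$ is exact, and a composite of exact morphisms is
exact. The next proof adapts the use of the mixed ideals $W^{r,s}$ in
\cite[2.5--2.7]{BBE}.

\begin{lem}\label{disc}
Let $A'$ be a $\sigma$-ring. Let $g\in A'$ be a non-zero-divisor modulo
$p$ such that $\sigma(g)\equiv g^p \bmod p$. For $m\geq n$, the ring
$A_m=A'[g^{p^m}/p^n]\subset A'[1/p]$ is a $\sigma$-ring, and $A'\to A_m$
is exact.
\end{lem}

\begin{proof}
Since $\sigma(g)^{p^m}\equiv g^{p^{m+1}}\bmod p^n$, we have
$\sigma(A_m)\subset A_{m+1}\subset A_m$. By \eqref{isog}, the maps
$\E(A_{m+1})\to\E(A_m)$ are isogenies. Let $M$ be coherent. We may
assume that it is $V$-reduced. Choose a resolution $L'$ of $M$ by finite
free modules, and put $C_m=\E(A_m)\otimes L'$. It suffices to show that,
for large $m$, the map $\iota:C_{m+1}\to C_m$ is zero on homology in
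degrees $j\geq1$.

As $p^n,g^{p^m}$ is a regular sequence, $A_m=A'[u]/(p^nu-g^{p^m})$. So
\begin{equation}\label{Am}
A_m/p^n=\big(A'/(p^n,g^{p^m})\big)[u].
\end{equation}
The map $A_{m+1}/p^n\to A_m/p^n$ kills the variable $u$. Hence it
factors through $A'/(p^n,g^{p^{m+1}})\to A'/(p^n,g^{p^m})$. Over
$A'/p^n$, the only higher $\Tor$ of $A'/(p^n,g^{p^m})$ with $M/V$ is
$(M/V)[g^{p^m}]$, and the transition map is multiplication by
$g^{p^{m+1}-p^m}$. This is zero for large $m$, since $M/V$ is
noetherian. For such $m$, the map $C_{m+1}/V\to C_m/V$ is zero on
homology in degrees $\geq1$.

Let $\Lambda'=A_m[F]+V\Lambda_{A_{m+1}}\subset\Lambda_{A_m}$. Because
$\sigma(A_m)\subset A_{m+1}$, this is a right
$\Lambda_{A_{m+1}}$-submodule. Put
$C'=(\Lambda'/\Lambda'\theta)\otimes_{\E(A')}L'$. Then $\iota$ factors
through $C'$. The element $\theta$ acts on
$\Lambda'/V\Lambda_{A_{m+1}}=A_m[F]$ by $p^n$, which is injective. So we
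have an exact sequence
\[
0\to C_{m+1}\xrightarrow{\ V\ }C'\longrightarrow C_m/V\to0 .
\]
Let $z_0\in C_{m+1}$ be a cycle of degree $j\geq1$. It becomes a
boundary in $C_m/V$. Hence its image in $C'$ is the sum of a boundary
and of $Vz_1$, where $z_1$ is again a cycle of $C_{m+1}$. Repeating
this, we get $\iota z_s=dy_s+V\iota z_{s+1}$ in $C_m$ for all $s$.
Therefore $\iota z_0=d(\sum V^sy_s)$.
\end{proof}

\subsection{}\textit{Proof of Theorem \ref{higher}.}
Finite presentation follows from \eqref{TG} and Lemma \ref{fin}.

Write $W=W(k)$. Let $A'$ be the completion of
$A\widehat\otimes_{W(k_0)}W$ at the $k$-point defined by $R\to k$. The
endomorphism $\sigma\otimes\sigma$ extends to a Frobenius lifting on
$A'$, and $A\to A'$ is flat modulo $p^n$. The Teichm\"uller lifting
$\pi:A'\to W$ is a $W$-algebra map commuting with $\sigma$. By
smoothness, $A'=W[[t_1,\dots,t_e]]$ with $\pi(t_l)=0$. Put $q=p^n$ and
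\[
A''=A'[t_1^q/p^n,\dots,t_e^q/p^n].
\]
We adjoin these elements one at a time. By \eqref{Am}, each $t_l$ is a
non-zero-divisor modulo $p$ when its turn comes. So Lemma \ref{disc}
shows that $A\to A''$ is exact. The flat map $W\to A''$ is also exact,
and $\pi$ extends to a retraction $A''\to W$.

Let $G^0$ be the complex of \ref{global} for $X_k$ over $W$, formed with
the induced covering and embeddings. Put $H=H^i(T(G))_\Q$ and
$H_0=H^i(T(G^0))_\Q$. Lemma \ref{dbc}, applied to $X/A$ and to $X_k/W$,
and exactness give
\begin{equation}\label{two}
\begin{split}
\E(A'')\otimes_{\E(A)}H&\iso H^i(T(G_{A''}))_\Q,\\
\E(A'')\otimes_{\E(W)}H_0&\iso H^i(T(G^0_{A''}))_\Q .
\end{split}
\end{equation}

After inverting $p$, the complexes $G_{A''}$ and $G^0_{A''}$ become
equal, since both are then built from the rings $(A''\otimes_AP)[1/p]$.
Let $G^1$ be their sum. We claim that $F^cG^1$ lies in each of them for
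large $c$.

Let $J$ and $J^0$ be corresponding ideals for $X$ and $X_k$, and let
$P'=A'\otimes_AP$. The ideals $JP'+(t_1,\dots,t_e)$ and
$J^0P'+(t_1,\dots,t_e)$ have the same radical. So for $f\in J$ and large
$c$, the element $f^{p^{c+1}}$ lies in the ideal of $P'$ generated by
$p$, the $t_l^q$, and the $p$-th powers of elements of $J^0$. Since
$\varphi^c(f^p)\equiv f^{p^{c+1}}\bmod pP'$, the element
$\varphi^c(f^p/p)$ lies in the algebra generated over $A''\otimes P$ by
the $f_0^p/p$, $f_0\in J^0$. The same argument applies with $J$ and
$J^0$ exchanged. This proves the claim.

By \eqref{isog}, both targets in \eqref{two} are now identified with
$H_1=H^i(T(G^1))_\Q$. The retraction $\pi$ maps $G^1$ to $G^0$, so it
induces
\[
\rho:\E(W)\otimes_{\E(A'')}H_1\longrightarrow H_0 .
\]
Under the second isomorphism in \eqref{two}, $\rho$ is the identity of
$H_0$. Under the first, it is the restriction map
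$\E(W)\otimes_{\E(A)}H\to H_0$. Hence the restriction map is bijective.
Finally, $H_0=H^i\rigc(X_k/K)^{<n}$ by \eqref{TG} and \eqref{field}.
\qed

\section{Applications and examples}\label{S7}

By Proposition \ref{tor}, the fibre functors
$M\mapsto(\E_k\otimes_{\E_R}M)_\Q$ are exact on coherent modules. In
characteristic $p$ they also detect vanishing.

\begin{prop}\label{conservative}
Let $R$ be a noetherian ring with $pR=0$, and $M$ a coherent
$\E_R$-module. Assume that $(\E_k\otimes M)_\Q=0$ whenever $k$ is the
perfect closure of a residue field of $R$. Then $M$ is killed by a power
of $p$. If $R$ is a Jacobson ring, it suffices to consider closed
points.
\end{prop}

\begin{proof}
By exactness and Theorem \ref{devissage}, we may assume that $R$ is a
domain and that $M$ is standard, of dimension $d$. For $k$ as in the
statement, $S=\E_k\otimes M$ is a standard torsion module. The quotient
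$S/S[p^j]$ embeds in $S$, so $V$ is injective on it. Hence the
$S[p^j]/V$ form an increasing chain of subspaces of $S/V=k^d$. If two
consecutive ones agree, then $S[p^j]=S[p^{j+1}]$ by (R1), and so
$S[p^j]=S$. It follows that $p^dS=0$.

In $M$, write $p^de_i=\sum V^m[c_{iml}]e_l$. By uniqueness of
expansions, the $c_{iml}$ vanish at all the points considered. So they
are zero, and $p^dM=0$.
\end{proof}

We can apply this to kernels and cokernels. A morphism of proper schemes
over such a ring $R$ induces an injection (resp.\ a surjection) on
$H^i(-,W\sO)_\Q$ if and only if it does so on the slope $<1$ part of
$H^i_{\mathrm{rig}}$ of all the fibres.

\subsection{}\textit{Proof of Corollary \ref{fibrewise}.}
We may assume that $Z=\Spec R$. Suppose that the condition on the fibres
holds. By Theorem \ref{main}(i) and Proposition \ref{conservative}, some
$p^c$ kills $H^i(X,W\sO_X)$. By Theorem \ref{main}(ii), $p^{c+\nu}$ then
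kills $H^i(f^{-1}U,W\sO_X)$ for every affine open subset $U$. So it
kills $R^if_*W\sO_X$.

Conversely, let $z$ be a closed point. The map $\E_R\to\E_{k(z)}$ is
surjective, so $H^i(X,W\sO_X)_\Q\to H^i_{\mathrm{rig}}(X_z)^{<1}$ is
surjective by Theorem \ref{main}(i). This map factors through the stalk
of $(R^if_*W\sO_X)_\Q$ at $z$. \qed

\subsection{}\textit{Proof of Corollary \ref{bound}.}
Let $H=H^i(\Xb,W\sI)$, and let $M$ be the quotient of $\E_k\otimes H$ by
its torsion. By Theorem \ref{main}, $M_\Q=H^i\rigc(X_k/K)^{<1}$. By
\ref{coh}(iv) and (v), $M$ is $V$-reduced, hence $p$-adically separated.
So it is a lattice in $M_\Q$. Computing the valuation of the determinant
of $V=pF^{-1}$, we obtain
\[
\sum_{\lambda<1}(1-\lambda)h_\lambda=\dim_kM/V\leq
\dim_kk\otimes_R(H/V).
\]
By \eqref{uc}, $H/V$ is a submodule of the finite $R$-module
$H^i(\Xb,\sI)$. If the latter has zero fibre at a point, it vanishes
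near that point, and so does $H/V$. Over a discrete valuation ring, the
fibre of a submodule has dimension at most that of the fibre of the
module. Both assertions follow. \qed

\begin{exs}\label{examples}
(i) Take $R=k[t]$, $\Xb=\Spec R$, $\sI=(t)$ and $B=R/t$. For $i=0$, the
target of \eqref{bc} is zero, while the source modulo $V$ is
$tR/t^2R\neq0$. So one cannot take $\nu=0$ in Theorem \ref{main}. The
same example with $R=\Q[t]$ shows that assertion (ii) fails for algebras
$B$ of characteristic zero.

(ii) Keep $R=k[t]$, $\Xb$ and $\sI$ as above, and let
$A=W(k)\langle t\rangle$. Then $\RG\rigc(X/A)$ is the restriction map
from functions on the closed unit disc to functions on the open unit
disc. So $H^0\rigc(X/A)=0$, although $H^0(\Xb,W\sI)_\Q=W(tR)_\Q$ is not
zero and the fibres over $t\neq0$ have nonzero $H^0\rigc$. Thus Theorem
\ref{relative}(ii) is false without its finiteness hypothesis. The
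example also shows that, in Theorems \ref{relative}(i) and \ref{higher},
the slope part has to be taken before passing to cohomology.
\end{exs}

\end{document}
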